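\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\lk}{lk}
\numberwithin{equation}{section}

\title[Kruskal--Katona inequalities on $\gamma$-vectors]{Kruskal--Katona inequalities on the $\gamma$-vectors of decomposable flag spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\gamma$-vector of a flag homology sphere is the $f$-vector of a simplicial complex whenever the sphere can be taken apart, by joins and edge contractions, into spheres of dimension at most three. For these spheres, the alternating sum of the $\gamma$-polynomials of the links of the subsets of any face is also nonnegative. This reduces the Kruskal--Katona form of the Nevo--Petersen conjecture, taken together with these link inequalities, to spheres in which every edge lies in an induced $4$-cycle. The general conjecture is not settled here.
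\end{abstract}

\maketitle

\section{Introduction}

Fix a field. A \emph{homology $(d-1)$-sphere} is a simplicial complex in which the link $\lk\sigma$ of each face $\sigma$, including $\emptyset$, has the dimension and the homology of a $(d-1-|\sigma|)$-sphere. We call it a \emph{flag sphere} if its faces are the cliques of its graph. Put $f(\Delta)(x)=\sum_{\sigma\in\Delta}x^{|\sigma|}$. By the Dehn--Sommerville relations, a homology $(d-1)$-sphere has a unique polynomial $\gamma(\Delta)(t)=\sum_{i\le d/2}\gamma_it^i$ with
\begin{equation}\label{def}
f(\Delta)(x)=(1+2x)^d\,\gamma(\Delta)\!\left(\frac{x(1+x)}{(1+2x)^2}\right).
\end{equation}
This is the usual expansion $h(\Delta)(t)=\sum\gamma_it^i(1+t)^{d-2i}$ in another variable. Inequalities between polynomials are meant coefficientwise.

Gal \cite{gal} conjectured that $\gamma(\Delta)\ge0$ for flag spheres, and Choi \cite{choi} has recently proved this over $\mathbb F_2$. Nevo and Petersen predicted that the $\gamma_i$ count faces.

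\begin{conj}\cite{np}.\label{npconj}
The $\gamma$-vector of a flag sphere satisfies the Kruskal--Katona inequalities; that is, it is the $f$-vector of a simplicial complex.
\end{conj}

They also conjectured the stronger Frankl--F\"uredi--Kalai inequalities. Both statements are known for several families, including
\begin{itemize}
\item Coxeter complexes, and flag spheres with $\gamma_1\le3$ \cite{np},
\item barycentric subdivisions of simplicial spheres \cite{npt} and of boundaries of polytopes \cite{mn},
\item duals of flag nestohedra \cite{ai}, and more generally iterated edge subdivisions of the boundary of a cross-polytope \cite{av}.
\end{itemize}
Labb\'e and Nevo \cite{ln} proved some of the inequalities for all flag spheres.

The arguments of \cite{ai,av} follow a sequence of edge subdivisions starting from a cross-polytope. We allow arbitrary vertex splittings, and other starting spheres. The induction then needs a second family of inequalities. For a face $\sigma$ of a flag sphere $\Delta$ put
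$$\xi(\Delta,\sigma)=\sum_{\tau\subseteq\sigma}(-1)^{|\tau|}\gamma(\lk\tau).$$
This definition is modelled on the local $\gamma$-polynomial of Athanasiadis \cite{ath}. The inequality $\xi(\Delta,\emptyset)\ge0$ is Gal's. For a vertex $v$, the inequality $\xi(\Delta,\{v\})\ge0$ is the link conjecture of Chudnovsky and Nevo \cite{cn}.

Call $\Delta$ \emph{good} if $\gamma(\Delta)$ is the $f$-polynomial of a simplicial complex and $\xi(\Delta,\sigma)\ge0$ for every face $\sigma$. Call an edge $e$ \emph{contractible} if it lies in no induced $4$-cycle. In that case the contraction $\Delta/e$ is again a flag sphere.

\begin{thm}\label{main}
Let $e=\{a,b\}$ be a contractible edge of a flag sphere $\Delta$. If $\Delta/e$, $\lk a$, $\lk b$ and $\lk e$ are good, then $\Delta$ is good.
\end{thm}

The \emph{decomposable} flag spheres form the smallest class with the following properties.
\begin{itemize}
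\item[(D1)] It contains all flag spheres of dimension at most $3$.
\item[(D2)] It is closed under joins.
\item[(D3)] It contains $\Delta$ whenever it contains $\Delta/e$, $\lk a$ and $\lk b$ for some contractible edge $e=\{a,b\}$ of $\Delta$.
\end{itemize}
This is a flag version of Nevo's strongly edge decomposable spheres \cite{nevo}.

\begin{cor}\label{maincor}
Every decomposable flag sphere is good, and so satisfies Conjecture \ref{npconj}. In particular this holds for every flag sphere with $\gamma_1\le4$. If some flag sphere is not good, then one with the fewest vertices has dimension at least $4$, is not a join, and has every edge in an induced $4$-cycle.
\end{cor}

These results fall short of the conjectures of Nevo and Petersen in two ways. They do not treat spheres of dimension at least $4$ that are not joins and have no contractible edge. They also give only the Kruskal--Katona inequalities, and not the Frankl--F\"uredi--Kalai inequalities.

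The step that adds a cone to a complex realizing $\gamma$ is taken from \cite{ai,av}, and compressed complexes were used for this purpose in \cite{npt,mn}. Edge contraction was applied to the link conjecture in \cite{cn}.

Section 2 collects the known facts that we use. Section 3 proves Theorem \ref{main}. Section 4 exhibits decomposable spheres and completes the proof of Corollary \ref{maincor}.

\section{Preliminaries}

Links in a flag sphere are induced subcomplexes, and are flag spheres. The $\gamma$-polynomial is multiplicative under joins. A flag $(d-1)$-sphere with $n$ vertices has $\gamma_1=n-2d$. If $e$ is contractible then $\Delta/e$ is a flag sphere of the same dimension \cite[Lemma 2.1]{ln}. When we say that a sphere \emph{is a join}, we mean that both factors have vertices. We write $\tau a$ for $\tau\cup\{a\}$, and $C_m$ for the $m$-cycle.

Let $\iota(v)$ be the number of vertices other than $v$ that are not adjacent to $v$, and put $\pi(\Delta)=\min_v\iota(v)$. Then
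\begin{equation}\label{iota}
\gamma_1(\lk v)=\gamma_1(\Delta)-\iota(v)+1.
\end{equation}

\begin{prop}\cite[Lemmas 2.2, 3.2, 3.4 and Theorems 3.5, 3.6]{ln}.\label{lnprop}
Let $\Delta$ be a flag $(d-1)$-sphere with $d\ge1$, and let $\pi=\pi(\Delta)$.
\begin{enumerate}
\item We have $1\le\pi\le\gamma_1+1$, and $\pi=1$ if and only if $\Delta$ is a suspension. If $d\ge3$ and $\pi>1$ then $\pi\le\gamma_1$.
\item If $\pi=2$ then $\Delta$ has a contractible edge.
\item If $\iota(v)=\pi>1$ and $\lk v=S^0*\Lambda$, then $\Delta\cong C_{\pi+3}*\Lambda$.
\item If $d\ge4$ and $\pi=\gamma_1>1$, then $\Delta\cong C_5*C_{\pi+3}$.
\item We have $\sum_v(\iota(v)-1)=\gamma_1^2+4\gamma_1-2\gamma_2$ and $\gamma_2\le\binom{\gamma_1}{2}$.
\end{enumerate}
\end{prop}

\begin{thm}\cite{do}.\label{dothm}
A flag rational homology $3$-sphere has $\gamma_2\ge0$.
\end{thm}

A homology sphere over any field is one over $\mathbb Q$, so this applies to all our flag $3$-spheres.

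\begin{lemma}\cite[Lemma 2.9]{nz}.\label{mcm}
A homology $4$-sphere satisfies $\sum_v\gamma_2(\lk v)=2\gamma_2(\Delta)$.
\end{lemma}

This identity follows from \eqref{def} and $f(\Delta)'=\sum_vf(\lk v)$, so it does not depend on the field.

For a polynomial $p=\sum p_kt^k$ with nonnegative integer coefficients and $p_0=1$, let $\mathcal C(p)$ consist of the first $p_k$ subsets of size $k$ of $\{1,2,\dots\}$ in colexicographic order, for each $k$. If $p\le q$ then $\mathcal C(p)\subseteq\mathcal C(q)$.

\begin{thm}\cite{kat,kru}.\label{kk}
If $p$ is the $f$-polynomial of a simplicial complex, then $\mathcal C(p)$ is a simplicial complex.
\end{thm}

\section{The complex $\Gamma(\Delta)$ of a sphere with a contractible edge}

Throughout this section $e=\{a,b\}$ is a contractible edge of a flag $(d-1)$-sphere $\Delta$. Put $\Delta'=\Delta/e$ and $J=\lk_\Delta e$, and let $z$ be the vertex of $\Delta'$ that replaces $a$ and $b$.

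For a set $\tau$ of vertices, let $g(\tau)=\gamma(\lk_\Delta\tau)$ if $\tau\in\Delta$, and $g(\tau)=0$ otherwise. Define $g'(\tau)$ in the same way from $\Delta'$. The first identity below is the standard formula for an edge contraction, applied to links.

\begin{lemma}\label{ident}
For every set $\tau$ of vertices of $\Delta$ disjoint from $e$,
\begin{align}
g(\tau)&=g'(\tau)+t\,g(\tau ab),\label{one}\\
g'(\tau z)&=g(\tau a)+g(\tau b)-g(\tau ab).\label{two}
\end{align}
\end{lemma}

\begin{proof}
Let $F(\cdot)$ and $F'(\cdot)$ denote the $f$-polynomials of links in $\Delta$ and $\Delta'$, with value $0$ on nonfaces. For $\epsilon\subseteq e$ let $A_\epsilon=\sum x^{|\rho|}$, summed over the sets $\rho$ disjoint from $\tau\cup e$ such that $\rho\cup\tau\cup\epsilon\in\Delta$.

Since $\Delta$ is flag, $\rho\cup\tau ab$ is a face if and only if both $\rho\cup\tau a$ and $\rho\cup\tau b$ are faces. Hence
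\begin{align*}
F(\tau)&=A_\emptyset+x(A_a+A_b)+x^2A_e, & F'(\tau)&=A_\emptyset+x(A_a+A_b-A_e),\\
F(\tau a)&=A_a+xA_e, & F'(\tau z)&=A_a+A_b-A_e,\\
F(\tau b)&=A_b+xA_e, & F(\tau ab)&=A_e.
\end{align*}
It follows that
\begin{align*}
F(\tau)&=F'(\tau)+x(1+x)F(\tau ab),\\
F'(\tau z)&=F(\tau a)+F(\tau b)-(1+2x)F(\tau ab).
\end{align*}
Divide the first equation by $(1+2x)^{d-|\tau|}$ and the second by $(1+2x)^{d-|\tau|-1}$, and apply \eqref{def}.
\end{proof}

\begin{prop}\label{xi}
Let $\sigma\in\Delta$, put $\rho=\sigma\setminus e$, and let $\rho_J$ be the set of vertices of $\rho$ that lie in $J$.
\begin{enumerate}
\item If $\sigma\cap e=\emptyset$, then $\xi(\Delta,\sigma)=\xi(\Delta',\rho)+t\,\xi(J,\rho_J)$.
\item If $e\subseteq\sigma$, then $\xi(\Delta,\sigma)=\xi(\Delta',\rho z)+t\,\xi(J,\rho_J)$.
\item If $\sigma\cap e=\{a\}$, then
$$\xi(\Delta,\sigma)=\xi(\Delta',\rho z)+t\,\xi(J,\rho_J)+\xi(\lk_\Delta b,\rho_Ja),$$
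and likewise with $a$ and $b$ exchanged.
\end{enumerate}
\end{prop}

\begin{proof}
By flagness, a subset $\tau$ of $\rho$ has $\tau ab\in\Delta$ if and only if $\tau\subseteq\rho_J$. So $\rho_J$ is a face of $J$, and
\begin{equation}\label{J}
\sum_{\tau\subseteq\rho}(-1)^{|\tau|}g(\tau ab)=\xi(J,\rho_J).
\end{equation}

(1) Take the alternating sum of \eqref{one} over $\tau\subseteq\rho$, and use \eqref{J}.

(2) By Lemma \ref{ident},
$$g(\tau)-g(\tau a)-g(\tau b)+g(\tau ab)=g'(\tau)-g'(\tau z)+t\,g(\tau ab).$$
Take the alternating sum over $\tau\subseteq\rho$.

(3) By Lemma \ref{ident},
$$g(\tau)-g(\tau a)=\bigl(g'(\tau)-g'(\tau z)\bigr)+t\,g(\tau ab)+\bigl(g(\tau b)-g(\tau ab)\bigr).$$
Take the alternating sum over $\tau\subseteq\rho$. The first two terms give $\xi(\Delta',\rho z)$ and $t\,\xi(J,\rho_J)$. Every vertex of $\rho$ is adjacent to $a$, so $\tau b\in\Delta$ only when $\tau\subseteq\rho_J$. The last term therefore gives $\xi(\lk_\Delta b,\rho_Ja)$.
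\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every term on the right in Proposition \ref{xi} is nonnegative by hypothesis. Hence $\xi(\Delta,\sigma)\ge0$ for all faces $\sigma$.

By \eqref{two} with $\tau=\emptyset$,
$$\gamma(\Delta')-\gamma(J)=\xi(\Delta',\{z\})+\xi(\lk_\Delta a,\{b\})+\xi(\lk_\Delta b,\{a\})\ge0.$$
Thus $\mathcal C(\gamma(J))\subseteq\mathcal C(\gamma(\Delta'))$, and both are simplicial complexes by Theorem \ref{kk}. Consequently
$$\Gamma(\Delta)=\mathcal C(\gamma(\Delta'))\ \cup\ \bigl\{G\cup\{0\} : G\in\mathcal C(\gamma(J))\bigr\}$$
is a simplicial complex. Its $f$-polynomial is $\gamma(\Delta')+t\,\gamma(J)$, which equals $\gamma(\Delta)$ by \eqref{one}.
\end{proof}

\section{Decomposable spheres}

\subsection{Decomposable spheres are good}

\begin{lemma}\label{base}
Flag spheres of dimension at most $3$ are good, and so are joins of good spheres.
\end{lemma}

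\begin{proof}
Let $\dim\Delta\le3$. Then $\gamma(\Delta)=1+\gamma_1t+\gamma_2t^2$, with $\gamma_1\ge0$ and $0\le\gamma_2\le\binom{\gamma_1}{2}$ by Proposition \ref{lnprop} and Theorem \ref{dothm}. So it is the $f$-polynomial of a graph.

Let $\sigma$ be a nonempty face. The constant term of $\xi(\Delta,\sigma)$ is $0$. Its coefficient of $t^2$ is $\gamma_2$, because links of nonempty faces have dimension at most $2$. Its coefficient of $t$ is
$$\sum_{\tau\subseteq\sigma}(-1)^{|\tau|}\bigl(n_\tau-2d+2|\tau|\bigr),$$
where $n_\tau$ counts the vertices adjacent to every vertex of $\tau$. If $\sigma=\{v\}$, this is $\iota(v)-1\ge0$. If $|\sigma|\ge2$, it is the number of vertices adjacent to no vertex of $\sigma$, by inclusion--exclusion.

For joins, both $f$ and $\gamma$ are multiplicative, and
$$\xi(\Delta_1*\Delta_2,\sigma_1\cup\sigma_2)=\xi(\Delta_1,\sigma_1)\,\xi(\Delta_2,\sigma_2).\qedhere$$
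\end{proof}

\begin{lemma}\label{links}
Every link in a decomposable sphere is decomposable.
\end{lemma}

\begin{proof}
We use induction on the construction of the sphere. The cases (D1) and (D2) are clear. In case (D3), use the notation of Section 3 and let $\sigma\in\Delta$.
\begin{itemize}
\item If $\sigma$ meets $e$, then $\lk_\Delta\sigma$ is a link in $\lk a$ or in $\lk b$.
\item If $\sigma\in J$, then $e$ is a contractible edge of the induced subcomplex $\lk_\Delta\sigma$. Its contraction is $\lk_{\Delta'}\sigma$, and the links of its ends are links in $\lk a$ and $\lk b$. So (D3) applies.
\item Otherwise at most one of $a,b$ is a vertex of $\lk_\Delta\sigma$, and $\lk_\Delta\sigma\cong\lk_{\Delta'}\sigma$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{good}
Decomposable spheres are good.
\end{prop}

\begin{proof}
Induct on the number of vertices. Lemma \ref{base} handles (D1) and (D2). In case (D3), the four spheres in Theorem \ref{main} have fewer vertices than $\Delta$, and are decomposable by definition and Lemma \ref{links}.
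\end{proof}

\subsection{Edge subdivisions}

Let $\Delta'$ be decomposable, and let $\Delta$ be obtained by subdividing an edge $\{b,c\}$ with a new vertex $a$. Contracting $\{a,b\}$ returns the flag sphere $\Delta'$, so this edge is contractible \cite[Lemma 2.1]{ln}. Moreover
$$\lk_\Delta b\cong\lk_{\Delta'}b\qquad\text{and}\qquad\lk_\Delta a=S^0*\lk_{\Delta'}\{b,c\}.$$
By Lemma \ref{links}, $\Delta$ is decomposable. In particular the spheres of \cite{ai,av} are decomposable.

\begin{example}
Take any join of flag spheres of dimension at most $3$, and perform any sequence of edge subdivisions. The result is decomposable, so it satisfies Conjecture \ref{npconj}. The factors may be icosahedra, which have no vertex of degree $4$ and so are not edge subdivisions of any sphere. They may also be homology $3$-spheres that are not simply connected.
\end{example}

\subsection{Spheres with few vertices}

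\begin{prop}\label{four}
Every flag sphere with $\gamma_1\le4$ is decomposable.
\end{prop}

\begin{proof}
Let $\Delta$ be a counterexample with the fewest vertices, of dimension $d-1$. Passing to a vertex link, a join factor or a contraction does not increase $\gamma_1$. Hence $d\ge5$, $\Delta$ is not a join, and $\Delta$ has no contractible edge. Proposition \ref{lnprop}(1),(2) gives $\pi(\Delta)\ge3$.

Let $v$ be any vertex with $\iota(v)=\pi(\Delta)$, and put $L=\lk v$. By Proposition \ref{lnprop}(3), $L$ is not a suspension. By Proposition \ref{lnprop}(1) and \eqref{iota},
$$2\le\pi(L)\le\gamma_1(L)=\gamma_1(\Delta)-\pi(\Delta)+1\le2.$$
So $\gamma_1(\Delta)=4$ and $\pi(\Delta)=3$, and Proposition \ref{lnprop}(4) gives $L\cong C_5*C_5$. Thus $d=5$, $\Delta$ has $14$ vertices, and $\gamma_2(\lk v)=1$ whenever $\iota(v)=3$.

Lemma \ref{mcm} and Theorem \ref{dothm} show that $\gamma_2(\Delta)\ge0$. Proposition \ref{lnprop}(5) then gives
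$$0\le\sum_v(\iota(v)-3)=4-2\gamma_2(\Delta)\le4.$$
So $\gamma_2(\Delta)\le2$, and at least ten vertices have $\iota(v)=3$. But Lemma \ref{mcm} and Theorem \ref{dothm} now force $2\gamma_2(\Delta)\ge10$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
The first two assertions follow from Propositions \ref{good} and \ref{four}. The last follows from Lemma \ref{base} and Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ai} N. Aisbett, \emph{Frankl--F\"uredi--Kalai inequalities on the $\gamma$-vectors of flag nestohedra}, arXiv preprint, 2012.
\bibitem{av} N. Aisbett and V. Volodin, \emph{Geometric realization of $\gamma$-vectors of subdivided cross polytopes}, Electron. J. Combin. 27 (2020).
\bibitem{ath} C. A. Athanasiadis, \emph{Flag subdivisions and $\gamma$-vectors}, Pacific J. Math. 259 (2012).
\bibitem{choi} S. Choi, \emph{Singer vanishing and Gal's conjecture}, arXiv:2612.19833.
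\bibitem{cn} M. Chudnovsky and E. Nevo, \emph{Induced equators in flag spheres}, J. Combin. Theory Ser. A 176 (2020).
\bibitem{do} M. W. Davis and B. Okun, \emph{Vanishing theorems and conjectures for the $\ell^2$-homology of right-angled Coxeter groups}, Geom. Topol. 5 (2001).
\bibitem{gal} \'S. R. Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. 34 (2005).
\bibitem{kat} G. O. H. Katona, \emph{A theorem of finite sets}, in Theory of Graphs (Tihany, 1966), Academic Press, 1968.
\bibitem{kru} J. B. Kruskal, \emph{The number of simplices in a complex}, in Mathematical Optimization Techniques, Univ. of California Press, 1963.
\bibitem{ln} J.-P. Labb\'e and E. Nevo, \emph{Bounds for entries of $\gamma$-vectors of flag homology spheres}, arXiv:1612.01169.
\bibitem{mn} S. Murai and E. Nevo, \emph{On the cd-index and $\gamma$-vector of S*-shellable CW-spheres}, arXiv:1102.0096.
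\bibitem{nevo} E. Nevo, \emph{Higher minors and Van Kampen's obstruction}, Math. Scand. 101 (2007).
\bibitem{np} E. Nevo and T. K. Petersen, \emph{On $\gamma$-vectors satisfying the Kruskal--Katona inequalities}, Discrete Comput. Geom. 45 (2011).
\bibitem{npt} E. Nevo, T. K. Petersen and B. E. Tenner, \emph{The $\gamma$-vector of a barycentric subdivision}, arXiv:1003.2544.
\bibitem{nz} I. Novik and H. Zheng, \emph{Lower bounds on the $g$-numbers of spheres without large missing faces}, arXiv:2604.16905.
\end{thebibliography}

\end{document}
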